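# Weight Distribution of the Dobbertin Code and the CCZ Class of the Dobbertin Function

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $q=2^m$ with $m\ge 2$, and let $d=q^4+q^3+q^2+q-1$. We find the frequency of every weight in the binary cyclic code with nonzeros $\alpha^{-1}$ and $\alpha^{-d}$, where $\alpha$ generates $\mathbb F_{q^5}^*$. We also prove that every function CCZ-equivalent to $x^d$ is EA-equivalent to $x^d$ or to its inverse, and that none of them is a permutation when $m$ is even.

## 1 Introduction

Almost perfect nonlinear (APN) functions resist differential attacks as well as possible, and they define double-error-correcting codes [8]. Six infinite families of APN power functions are known. The last to be found, due to Dobbertin [11], is $x^d$ on $F=\mathbb F_{2^n}$, where

$$n=5m,\qquad q=2^m,\qquad d=q^4+q^3+q^2+q-1 .$$

For $m=1$ it is equivalent to the inverse function, so we assume $m\ge2$. The associated cyclic code and exponential sum are

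$$\mathcal C=\left\{\mathbf c(a,b)=\left(\mathrm{Tr}_1^n(ax+bx^d)\right)_{x\in F^*}\ \middle|\ a,b\in F\right\},\qquad S(a,b)=\sum_{x\in F}(-1)^{\mathrm{Tr}_1^n(ax+bx^d)} .$$

Canteaut, Charpin and Dobbertin [6] studied the divisibility of $S(a,b)$, and a list of its values was conjectured in [4]. Recently Kölsch [17] determined the Walsh spectrum and the linearity of $x^d$, using Kloosterman sums and elliptic curves. His paper is the closest earlier work. The values of $S(a,b)$ and their link with elliptic curves should be credited to it.

This paper settles two further questions. The first is the weight distribution of $\mathcal C$, which requires the frequency of each value together with its sign (Theorem 2).

The second is the CCZ class of $x^d$ (Theorem 3). Budaghyan, Calderini and Villa [5] conjectured that for APN power functions other than the Gold functions, CCZ-equivalence gives nothing beyond EA-equivalence and inversion. This was proved for the inverse function in [16], and we prove it for the Dobbertin family. It follows that the route which gave an APN permutation in dimension six [3] fails for this family in every even dimension. That was known for the Gold functions, and for the Kasami functions with $4\mid n$ [12].

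A similar weight distribution problem was solved by Zeng, Hu, Jiang, Yue and Cao [20] for a $p$-ary code. They evaluate the sum through quadratic forms, control the radicals by a nonlinear polynomial, and find the frequencies by counting and power moments. The function $x^d$ is not quadratic, but after an extension of scalars its sum breaks into sums of quadratic polynomials. This leads to a formula for each $S(a,b)$ (Theorem 1).

To our knowledge Theorems 2 and 3 are new. We have seen only parts of [17] and use nothing from it. We claim no priority for Theorem 1, or for any frequency that also appears there.

Section 2 collects the tools. Section 3 reduces $S(a,b)$ to a class of elliptic curves, and Section 4 finds how their numbers of points are distributed. Sections 5 and 6 treat the weight distribution and the CCZ class.

## 2 Preliminaries

We write $\psi$ for the canonical additive character of the binary field over which a sum is taken. The rule $\psi(x^2)=\psi(x)$ is used throughout, often on a single term of a sum. Put

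$$\varepsilon=(-1)^m,\qquad \Omega=\mathbb F_q\setminus\{0,1\},$$

so that $\psi(1)=\varepsilon$ on $\mathbb F_q$.

For a vector $c=(c_0,\dots,c_4)$, let $e_i=e_i(c)$ be its $i$-th elementary symmetric function. An element $c\in F$ is identified with $(c,c^q,\dots,c^{q^4})$. Then $e_1$ and $e_5$ are the trace and the norm to $\mathbb F_q$, and $x^d=e_5(x)x^{-2}$ for $x\ne0$. Hence

$$S(a,b)=S(1,c),\qquad c=a^2b/e_5(a)\qquad(a\neq0).\tag{1}$$

Since $d=\frac{q^5-1}{q-1}-2$, we have $\gcd(d,q^5-1)=\gcd(3,q-1)$.

Two functions $F\to F$ are *CCZ-equivalent* if an $\mathbb F_2$-affine permutation of $F\times F$ maps one graph onto the other. A function is *EA-equivalent* to $f$ if it equals $A_1\circ f\circ A_2+A_3$, with all $A_i$ affine and $A_1,A_2$ bijective.

For a nontrivial character $\rho$ of $\mathbb F_q^*$, put $\rho(0)=0$ and $g(\rho)=\sum_x\rho(x)\psi(x)$. The Kloosterman sum is $K(\kappa)=\sum_{x\ne0}\psi(x+\kappa/x)$. It is odd, and it satisfies $K(0)=-1$ and $K(\kappa^2)=K(\kappa)$.

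**Lemma 1 (Theorems 5.12, 5.14 and 5.21 of [19]):** For nontrivial $\rho$,

$$g(\rho)g(\bar\rho)=q,\qquad g(\rho^2)=g(\rho)=\sum_{u\in\mathbb F_q}\rho(u+u^2),\qquad \sum_{y\in F}\rho(e_5(y))\psi(e_1(y))=g(\rho)^5 .$$

**Lemma 2:** Let $\kappa$ run through $\mathbb F_q^*$.

(i) For $\lambda\in\Omega$ and nontrivial $\rho$,

$$\sum K(\kappa)=1,\qquad\sum K(\kappa)^2=q^2-q-1,\qquad \sum K(\kappa)K(\lambda\kappa)=-q-1,$$

$$\sum\rho(\kappa)K(\kappa)=g(\rho)^2,\qquad\sum\rho(\kappa)K(\kappa)^2=g(\rho)^3 .$$

(ii) (**[18]**) The values of $K(\kappa)$ are the integers $j\equiv-1\pmod 4$ with $j^2<4q$. The value $j$ occurs $H(j^2-4q)$ times, where $H$ is the Kronecker class number.

Part (i) follows by summing over $\kappa$ first. For the last identity this gives $g(\rho)\sum_{x,y}\psi(x+y)\rho(xy)\bar\rho(x+y)$. One then puts $(x,y)=(su,s+su)$ and applies Lemma 1.

**Lemma 3 ([9]):** Let $Q=2^l$, $\mu\in\mathbb F_Q^*$ and $A(\mu,u)=\sum_{w\in\mathbb F_Q}\psi(\mu(w^3+uw))$.

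(i) For odd $l$, $A(\mu,0)=0$. Moreover $|A(\mu,u)|=\sqrt{2Q}$ for $Q/2$ values of $u$, and $A(\mu,u)=0$ for the others.

(ii) For even $l$, put $\theta=(-2)^{l/2}$. If $\mu$ is not a cube, then $A(\mu,0)=\theta$ and $|A(\mu,u)|=\sqrt Q$ for all $u$. If $\mu$ is a cube, then $A(\mu,0)=-2\theta$, $|A(\mu,u)|=2\sqrt Q$ for $Q/4$ values of $u$, and $A(\mu,u)=0$ for the others.

**Lemma 4 ([2]):** For $r\in\mathbb F_q^*$, the polynomial $x^3+x+1/r$ has exactly one root in $\mathbb F_q$ if and only if $\psi(1+r)=-1$.

The next lemma is needed only for Proposition 2. Fix an odd prime $\ell$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$.

**Lemma 5 (Sections 4.1, 4.3 and 5.3 of [1]; Section 2 of [15]):** Consider perverse $\overline{\mathbb Q}_\ell$-sheaves on the affine space $\mathbb A^N$ over $\mathbb F_q$.

(i) Let $\iota:\Gamma\to\mathbb A^N$ be a locally closed immersion, where $\Gamma$ is smooth, affine and geometrically connected of dimension $r$. There is an exact sequence of perverse sheaves

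$$0\to\mathcal N\to \iota_!\overline{\mathbb Q}_\ell[r]\to\mathcal M\to0,$$

in which $\mathcal M$ is the intermediate extension. It is supported on the closure of $\Gamma$, geometrically simple, and pure of weight $r$. The weights of $\mathcal N$ are at most $r-1$.

(ii) The Fourier transform $\mathcal P\mapsto\widehat{\mathcal P}$ is exact on perverse sheaves, preserves geometric simplicity, and raises weights by $N$. On trace functions it is $(-1)^N$ times the usual Fourier transform.

(iii) On some dense open set $U_0$, a perverse sheaf $\mathcal P$ has the form $\mathcal F[N]$ with $\mathcal F$ lisse. Suppose that $\mathcal P$ is geometrically simple and $\mathcal F\neq0$. Then $\mathcal F$ is geometrically irreducible and $\mathcal P$ is the intermediate extension of $\mathcal F[N]$. In particular, if $\mathcal F$ extends to a lisse sheaf $\mathcal E$ on an open set $U\supseteq U_0$, then $\mathcal P|_U\cong\mathcal E[N]$.

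The bound for $\mathcal N$ holds because the weight $r$ quotient of $\iota_!\overline{\mathbb Q}_\ell[r]$ is geometrically semisimple and has no nonzero quotient supported outside $\Gamma$.

## 3 Reduction to a class of elliptic curves

This section relates $S(1,c)$ to the curve

$$E_c:\quad Y^2+(e_1X+e_5)Y=X^3+e_2X^2+a_6,\qquad a_6=e_3e_5+e_1^2e_4+e_1^4 .\tag{2}$$

Its discriminant is $\Delta=e_5^4+e_1^3e_5^3+e_1^4e_2e_5^2+e_1^6a_6$. For $e_5\ne0$, expanding $e_5^{-1}\prod_i(e_5+e_1^2c_i)$ shows that

$$\Delta=\Delta_0\Delta_1\Delta_2\Delta_3\Delta_4,\qquad \Delta_i=e_1^2+e_5/c_i .\tag{3}$$

For $c\in F^*$, the equation $e_1^2c=e_5$ forces $c\in\mathbb F_q$ and $c^3=c^5$. Thus $E_c$ is an elliptic curve over $\mathbb F_q$ for all $c\in F\setminus\{0,1\}$.

When the $e_i$ lie in $\mathbb F_Q$ and $\Delta\ne0$, define

$$t_Q(c)=|E_c(\mathbb F_Q)|-Q-1 .$$

We abbreviate $t_q$ to $t$.

**Lemma 6:** With all sums taken over $\mathbb F_Q$,

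$$t_Q(c)=\begin{cases}\psi\!\left(\dfrac{e_2}{e_1^2}+\dfrac{e_5}{e_1^3}\right)K\!\left(\dfrac{\Delta}{e_1^{12}}\right),&e_1\ne0,\\[3mm] \displaystyle\sum_w\psi\!\left(\frac{w^3+e_2w+e_3}{e_5}\right),&e_1=0.\end{cases}$$

**Proof:** The number $t_Q(c)$ is the sum of $\psi\big((X^3+e_2X^2+a_6)/s^2\big)$ over all $X$ with $s=e_1X+e_5\ne0$. If $e_1\neq0$, the argument equals

$$\frac{s}{e_1^3}+\frac{e_2}{e_1^2}+\frac{e_5}{e_1^3}+\frac{e_5^2}{e_1^3s}+\frac{\Delta+e_5^4}{e_1^6s^2}.$$

Squaring the first and fourth terms gives the result. If $e_1=0$, square the term $X^3/e_5^2$ and put $X^2=e_5w$. ∎

We first treat the conjugates of $x$ as independent variables. Indices are read modulo 5.

**Proposition 1:** Let $c\in(\mathbb F_Q^*)^5$ satisfy $c_1\ne c_3$ and $e_1\Delta\ne0$. Then, with an absolute implied constant,

$$\sum_{x\in(\mathbb F_Q^*)^5}\psi\left(\sum_i x_i+\sum_i c_i\frac{x_0x_1x_2x_3x_4}{x_i^2}\right)=Q^2t_Q(c)+O(Q^2).$$

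**Proof:** Call the sum $\Sigma$. The substitution $x_i^2=y_{i+2}y_{i+3}$ is bijective, since the exponent matrix on the right has determinant $\pm2$ and $Q-1$ is odd. It turns the summand into $\psi(f(y))$, where

$$f(y)=\sum_iy_iy_{i+1}+\sum_ic_iy_{i-1}y_iy_{i+1}.$$

We may sum over all of $\mathbb F_Q^5$ at a cost of $O(Q^2)$. By inclusion and exclusion, it suffices to bound the sum on each proper coordinate subspace. On $y_0=0$,

$$f=y_1y_2(1+c_2y_3)+y_4y_3(1+c_3y_2)+y_2y_3,$$

and summing over $y_1,y_4$ leaves only two pairs $(y_2,y_3)$. The other hyperplanes are cyclic shifts of this one. In dimension three, $f$ is multilinear and nonconstant, so summing over a variable that occurs gives $O(Q^2)$. In smaller dimensions the bound is trivial.

Now fix $u=y_1$ and $v=y_3$. Then $f$ becomes the quadratic polynomial

$$Ay_4y_0+By_0y_2+Cy_2y_4+uy_0+Dy_2+vy_4,$$

where

$$A=1+c_0u+c_4v,\qquad B=c_1u,\qquad C=c_3v,\qquad D=u+v+c_2uv .$$

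The vector $(y_0,y_2,y_4)=(C,A,B)$ is never zero, and it spans the radical of the polar form. At $\lambda(C,A,B)$ we have $\psi(f)=\psi(\lambda^2\Phi(u,v))$, where

$$\Phi(u,v)=ABC+(uC+DA+vB)^2 .\tag{4}$$

So the sum over $y_0,y_2,y_4$ vanishes if $\Phi\ne0$, and has absolute value $Q^2$ if $\Phi=0$.

Only two points satisfy $\Phi=A=0$, because these equations imply $(c_1+c_3)uv=0$. If $\Phi=0$ and $A\ne0$, the plane $y_2=0$ complements the radical, and the sum equals $Q^2\psi(uv/A)$. Therefore

$$\Sigma=Q^2\sum_{\Phi=0,\ A\ne0}\psi(uv/A)+O(Q^2).$$

Put $w=uv/A$ and $r=c_1c_3$. The points in the last sum correspond to the solutions of

$$uv=wA,\qquad D=(c_1+c_3)w+\sqrt{rw},$$

apart from at most four solutions with $A=0$. With $u'=u+c_4w$ and $v'=v+c_0w$, this system reads

$$u'v'=w(1+c_0c_4w),\qquad(1+c_0c_2w)u'+(1+c_2c_4w)v'=e_1w+\sqrt{rw}.$$

For all but four values of $w$, it has $1+\psi(\varphi(w))$ solutions, where

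$$\varphi(w)=\frac{(1+c_0c_2w)(1+c_2c_4w)(1+c_0c_4w)}{e_1^2w+r}.$$

The excluded values $0$, $r/e_1^2$, $1/(c_0c_2)$ and $1/(c_2c_4)$ have at most two solutions each. To see this, note that $w=0$ gives only $u'=v'=0$. For $w\ne0$, more than two solutions would require both $e_1^2w=r$ and the vanishing of the numerator of $\varphi$, which gives $\Delta_0\Delta_2\Delta_4=0$. Hence

$$\Sigma=Q^2\sum_{w\ne r/e_1^2}\psi(w+\varphi(w))+O(Q^2).\tag{5}$$

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $c_0,c_2,c_4$, and put $s=e_1^2w+r$. Expansion gives

$$e_1^6(w+\varphi(w))=\sigma_3^2s^2+(e_1^4+e_1^2\sigma_1\sigma_3+\sigma_3^2r)s+e_5^2+e_1^4(\sigma_2+r)+\frac{\Delta_0\Delta_2\Delta_4}{s}.$$

Inside $\psi$, replace $\sigma_3^2s^2/e_1^6$ by its square root. The coefficient of $s/e_1^6$ then becomes

$$e_1^4+e_1^2\sigma_3(c_1+c_3)+\sigma_3^2r=\Delta_1\Delta_3 .$$

Since $e_2=\sigma_2+r+\sigma_1^2+\sigma_1e_1$, the constant term contributes $\psi(e_2/e_1^2+e_5/e_1^3)$. By (3) and Lemma 6, the sum in (5) is $t_Q(c)$. ∎

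**Remark 1:** In Proposition 1 of [20], which adapts an argument of Dobbertin [10], the behaviour of a quadratic form on its radical is read from one nonlinear polynomial. The polynomial (4) has that role here. Its zero set is a curve, and this is the source of $E_c$.

**Proposition 2:** There is an even integer $\beta$ such that $S(1,c)=q^2t(c)+\beta$ for all $c\in F\setminus\{0,1\}$.

**Proof:** Regard the $\mathbb F_q$-algebra $F$ as an affine space $\mathbb V\cong\mathbb A^5$ over $\mathbb F_q$. For $\mathbb F_Q\supseteq F$ we have $\mathbb V(\mathbb F_Q)=\mathbb F_Q^5$ with coordinatewise multiplication. Apply Lemma 5 (i) to

$$\Gamma=\{(x,x')\mid e_5(x)\ne0,\ x'=e_5(x)x^{-2}\}\subset\mathbb V^2 .$$

On the closure of $\Gamma$ we have $x^2x'=e_5(x)$ and $e_5(x')=e_5(x)^3$. As $F$ is a field, the only possible $\mathbb F_q$-point of the closure outside $\Gamma$ is $(0,0)$. Take Fourier transforms for the pairing $e_1(ax+bx')$. On $\mathbb V^2(\mathbb F_q)=F^2$, the trace function of $\widehat{\mathcal M}$ is then

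$$\beta-S(a,b)\tag{6}$$

for some constant $\beta\in\mathbb C$.

Let $U\subset\mathbb V^2$ be the open set where $e_5(a)\ne0$ and $\Delta(c)\ne0$, with $c=a^2b/e_5(a)$. The curves $E_c$ form a smooth family $\pi$ over $U$. The sheaf $\mathcal E=R^1\pi_*\overline{\mathbb Q}_\ell(-2)$ is lisse of rank 2 and pure of weight 5. Its trace at an $\mathbb F_Q$-point is $-Q^2t_Q(c)$.

Choose a dense open set $U_0\subseteq U$, defined over $\mathbb F_q$, on which the $c_i$ are distinct, $e_1(c)e_5(c)\ne0$, and

$$\widehat{\mathcal M}=\mathcal F[10],\qquad \widehat{\mathcal N}=\mathcal F'[10]$$

with $\mathcal F,\mathcal F'$ lisse. Then $\mathcal F$ is pure of weight 5, and $\mathcal F'$ has weights at most 4.

Fix a point of $U_0(\mathbb F_Q)$ with $\mathbb F_Q\supseteq F$. The traces of $\mathcal F$ and $\mathcal F'$ there add up to minus the sum in Proposition 1. Applying that proposition over $\mathbb F_{Q^k}$ gives

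$$\mathrm{tr}(\mathrm{Frob}^k\mid\mathcal F)-\mathrm{tr}(\mathrm{Frob}^k\mid\mathcal E)=O(Q^{2k})\qquad(k\ge1).$$

The generating function of the left side therefore has no pole of modulus $Q^{-5/2}$. All eigenvalues involved have modulus $Q^{5/2}$, so the two multisets of eigenvalues coincide.

In particular $\mathcal F\ne0$, and so $\mathcal F$ is geometrically irreducible. By the Chebotarev density theorem, $\mathcal F$ and $\mathcal E|_{U_0}$ become isomorphic over $F$. By Schur's lemma, over $\mathbb F_q$ they differ by a character of $\mathrm{Gal}(F/\mathbb F_q)$. Lemma 5 (iii) extends this relation from $U_0$ to $U$. Comparing with (6), we obtain

$$S(1,c)=\zeta q^2t(c)+\beta\qquad(c\in F\setminus\{0,1\}),$$

where $\zeta^5=1$.

By Lemma 6, $t(c)$ is odd if $e_1\neq0$ and even if $e_1=0$, so $t$ is not constant. Hence $\zeta$ is rational, and $\zeta=1$. Since $S(1,c)$ is an even integer, so is $\beta$. ∎

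## 4 Value distribution of $t(c)$

### The case $e_1(c)=0$

Let $W=\{c\in F\mid e_1(c)=0\}$. Then $F=\mathbb F_q\oplus W$ is an orthogonal sum for the trace form.

**Lemma 7:** For $(\nu,\mu)\in\mathbb F_q^2\setminus\{(0,0)\}$,

$$\sum_{c\in W}\psi(\nu e_2(c)+\mu e_3(c))=\varepsilon q^2 .$$

**Proof:** On $W$ we have $e_3(c)=e_1(c^3)$, and $e_2$ has polar form $e_1(cc')$. The sum thus belongs to a quadratic form over $\mathbb F_2$ with polar form $\mathrm{Tr}_1^n(c'L(c))$, where

$$L(c)=\nu c+\mu c^2+(\mu c)^{1/2}.$$

As $L(W)\subseteq W$, the radical consists of the roots of $L$ in $W$. Now $L^2$ is a nonzero polynomial over $\mathbb F_q$ of degree at most 4, so its roots in $F$ lie in $\mathbb F_q$. Hence the radical is zero and the sum is $\pm q^2$.

The map $c\mapsto c^q$ preserves the summand and has orbits of length 5 on $W\setminus\{0\}$. So the sum is congruent to 1 modulo 5. Since $q^2\equiv\varepsilon\pmod5$, the sign is $\varepsilon$. ∎

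**Proposition 3:** On $W\setminus\{0\}$, the function $t(c)$ has the distribution

$$\begin{cases}0,&(q^2+1)(q^2-2)/2\ \text{ times},\\ \pm\sqrt{2q},&q^2(q^2+1)/4\ \text{ times each}\end{cases}$$

for odd $m$, and

$$\begin{cases}0,&q^2(q^2-1)/4\ \text{ times},\\ \theta,&(q^2+2)(q^2-1)/3\ \text{ times},\\ -\theta,&q^2(q^2-1)/3\ \text{ times},\\ 2\theta,&q^2(q^2-1)/24\ \text{ times},\\ -2\theta,&(q^2+8)(q^2-1)/24\ \text{ times}\end{cases}$$

for even $m$, where $\theta=(-2)^{m/2}$.

**Proof:** By Lemma 7 and Fourier inversion, the map $(e_2,e_3)$ on $W\setminus\{0\}$ takes each value $(u,v)\ne(0,0)$ exactly $q^2-\varepsilon$ times. It takes the value $(0,0)$ exactly $(1+\varepsilon)(q^2-\varepsilon)$ times.

For $\lambda\in\mathbb F_q^*$, Lemma 6 and the substitution $w\mapsto\lambda w$ give

$$t(\lambda c)=\psi(\mu e_3(c))\,A(\mu,e_2(c)),\qquad\mu=\lambda^{-2}e_5(c)^{-1}.\tag{7}$$

Here $\mu$ runs through $\mathbb F_q^*$ as $\lambda$ does. Counting pairs $(c,\lambda)$, we find that the frequency of a value $j$ is

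$$\frac{q^2-\varepsilon}{q-1}\Big(\big|\{(\mu,u,v)\mid\psi(\mu v)A(\mu,u)=j\}\big|+\varepsilon\,\big|\{\mu\mid A(\mu,0)=j\}\big|\Big),$$

with $\mu\in\mathbb F_q^*$ and $u,v\in\mathbb F_q$. The factor $\psi(\mu v)$ takes each sign for $q/2$ values of $v$. Substituting Lemma 3 gives both tables. ∎

### The case $e_1(c)\ne0$

Put

$$z=c/e_1(c),\qquad\tau=e_5(c)/e_1(c)^3=e_1(c)^2e_5(z),\qquad y=z+\tau .$$

The map $c\mapsto(z,\tau)$ is a bijection onto the pairs with $e_1(z)=1$ and $\tau\in\mathbb F_q^*$. We have $e_1(y)=1+\tau$ and $e_2(y)=e_2(z)$, and (3) gives $\Delta/e_1(c)^{12}=e_5(y)/\tau$. Thus the elements $c\neq1$ correspond bijectively to the elements $y\in F^*$ with $e_1(y)\ne1$, and

$$t(c)=\psi\big(e_2(y)+e_1(y)+1\big)\,K\!\left(\frac{e_5(y)}{1+e_1(y)}\right).\tag{8}$$

For $\kappa\in\mathbb F_q^*$, let $Y_\kappa=\{y\in F^*\mid e_5(y)=\kappa(1+e_1(y))\}$. We need the two numbers

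$$N(\kappa)=|Y_\kappa|,\qquad T(\kappa)=\sum_{y\in Y_\kappa}\psi(e_2(y)+e_1(y)+1).$$

For $\lambda\in\Omega$, define

$$G(\lambda)=K\!\left(\frac{\lambda}{(1+\lambda)^4}\right)K\!\left(\frac{\lambda^3}{(1+\lambda)^4}\right).$$

Note that $G(1/\lambda)=G(\lambda)$. The two factors are in fact equal [14], but we do not use this.

**Lemma 8:** For $u\in\Omega^3$, put $P=u_1u_2u_3$ and $P'=(1+u_1)(1+u_2)(1+u_3)$. Let $V(\lambda)$ be the sum of $\psi(P+P')$ over all $u\in\Omega^3$ with $P'=\lambda P$. Then

$$V(1)=(q-2)(q-3),\qquad V(\lambda)=6+\varepsilon(G(\lambda)-q)\quad(\lambda\in\Omega),$$

and

$$\sum_{\lambda\in\Omega}G(\lambda)=q^2-2q-2-\varepsilon q.\tag{9}$$

**Proof:** The number $V(1)$ counts the triples $(1+1/u_i)_i\in\Omega^3$ with product 1, which gives the first formula. Now let $\lambda\in\Omega$ and put

$$k=\frac{\lambda}{(1+\lambda)^2},\qquad R(s)=\frac{s^3}{(1+s)^2}.$$

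Since $s/(1+s)^2=(1+s)^{-1}+(1+s)^{-2}$, we have $\psi(k)=1$ and $\psi(R(s))=\psi(s)$.

(i) Fix distinct $P,P'\in\mathbb F_q^*$. A triple $u$ with these products gives a solution $z_i=u_i(1+u_{i+1})$, with indices modulo 3, of

$$z_1z_2z_3=PP',\qquad z_1+z_2+z_3=1+P+P'.\tag{10}$$

Conversely, let $z$ solve (10). The matrix $M_i=\begin{pmatrix}0&z_i\\1&1\end{pmatrix}$ acts on the projective line by $u\mapsto z_i/(1+u)$. The product $M_1M_2M_3$ has trace $P+P'$ and determinant $PP'$, so its eigenvalues are $P$ and $P'$.

If $z$ comes from $u$, then $(u_1,1)^{\mathrm T}$ is an eigenvector for $P'$. So there is a single candidate: take $u_1$ from this eigenline, and put $u_3=M_3u_1$ and $u_2=M_2u_3$. It is a preimage of $z$ exactly when it avoids $0,1,\infty$.

Each $M_i$ maps $1\mapsto\infty\mapsto0$, so a failing candidate is a cyclic shift of $(0,\infty,1)$. The candidate is $(0,\infty,1)$ exactly when $z=(P,P',1)$. Hence (10) has exactly three more solutions than there are triples $u$.

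(ii) Put $\sigma=P+P'$, so that $PP'=k\sigma^2$ when $P'=\lambda P$. Sum over $\sigma\ne0$, and detect the linear equation in (10) by additive characters. This gives

$$V(\lambda)=3+\frac1q\sum_{s\in\mathbb F_q}\psi(s)\sum_{z\in(\mathbb F_q^*)^3}\psi\left(s(z_1+z_2+z_3)+\frac{(1+s)^2}{k}z_1z_2z_3\right).$$

The inner sum is $-(q-1)^2$ for $s=0$, is $-1$ for $s=1$, and is $qK(kR(s))-1$ for $s\in\Omega$. Therefore

$$V(\lambda)=5-q+\sum_{s\in\Omega}\psi(s)K(kR(s)).$$

For $r\neq0$, let $\nu(r)$ be the number of $s\in\Omega$ with $R(s)=r$. Through $x=1/s$, it counts the roots of $x^3+x+1/r$. Lemma 4 gives $(\varepsilon\psi(r)-1)(\nu(r)-1)=0$, that is,

$$\psi(r)\nu(r)=\psi(r)+\varepsilon(\nu(r)-1).$$

Also $\sum_{r\ne0}\psi(r)K(kr)=q\psi(k)+1=q+1$. It follows that

$$V(\lambda)=6+\varepsilon\Big(\sum_{s\in\Omega}K(kR(s))-1\Big).\tag{11}$$

(iii) The two arguments $a,b$ in $G(\lambda)=K(a)K(b)$ satisfy $a+b=k\ne0$ and $ab=k^4$. With $x,y,u$ running through $\mathbb F_q^*$,

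$$\begin{aligned}G(\lambda)&=\sum_{x,y}\psi\left((1+y)x+\frac{a+b/y}{x}\right)=\sum_yK(k+ay+b/y)\\&=\sum_x\psi(x+k/x)K(k^4/x^2)=\sum_x\psi(x+k/x)K(kx).\end{aligned}$$

The last step uses $K(k^4/x^2)=K(k^2/x)$ and $x\mapsto k/x$. Insert $K(kx)=\sum_u\psi(x^2u+k/(xu))$ to get

$$G(\lambda)=\sum_{u,x}\psi\left((1+u)x^2+\frac{k^2(1+u)^2}{u^2x^2}\right)=q-1+\sum_{s\in\Omega}K(k^2R(s)).$$

Replacing $s$ by $s^2$ turns the last sum into the one in (11). This proves the formula for $V(\lambda)$.

(iv) For every $u\in\mathbb F_q^3$,

$$\psi(P+P')=\psi\big((1+u_1+u_3)(1+u_2+u_3)\big).\tag{12}$$

Inclusion and exclusion over the coordinates lying in $\{0,1\}$ gives

$$\sum_{\lambda\ne0}V(\lambda)=q^2-6q+6q-(6+2\varepsilon).$$

Together with the values of $V$, this yields (9). ∎

**Proposition 4:** For $\kappa\in\mathbb F_q^*$,

$$N(\kappa)=q^4-q^2+1+qK(\kappa)^2,$$

$$T(\kappa)=(1+\varepsilon)qK(\kappa)+\varepsilon\Big(\sum_{\lambda\in\Omega}G(\lambda)K(\lambda\kappa)-2q-1\Big).\tag{13}$$

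**Proof:** It suffices to compare the sums of both sides against every character $\rho$ of $\mathbb F_q^*$.

First take $\rho$ trivial. Clearly $\sum N(\kappa)=q^5-q^4-1$. Write $y=v+s$ with $v\in W$ and $s\in\mathbb F_q$, so that $e_1(y)=s$ and $e_2(y)=e_2(v)$. By Lemma 7,

$$\sum_\kappa T(\kappa)=\varepsilon q^2\sum_{s\ne1}\psi(s+1)-\varepsilon=-\varepsilon(q^2+1).$$

By Lemma 2 (i) and (9), the right sides have the same sums.

Now let $\rho$ be nontrivial, and put $g=g(\rho)$. From $\bar\rho(\tau)=g^{-1}\sum_s\rho(s)\psi(s\tau)$ and Lemma 1,

$$\sum_\kappa\rho(\kappa)N(\kappa)=\sum_{y\in F}\rho(e_5(y))\bar\rho(1+e_1(y))=g^4g(\bar\rho^{\,4})=qg^3 .$$

By Lemma 2 (i), this proves the formula for $N$.

For $T$, choose a function $\gamma$ from $\mathbb F_q$ to the fourth roots of unity with

$$\gamma(x+y)=\gamma(x)\gamma(y)\psi(xy).$$

For example, take $\gamma(x)=\sqrt{-1}^{\,X^{\mathrm T}BX}$, where $X$ is the coordinate vector of $x$ over $\mathbb F_2$ and $B$ is the Gram matrix of the trace form, both lifted to entries $0,1$. Note that $\gamma^2=\psi$.

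For $s\in\mathbb F_q$ and a monic polynomial $f=X^l+f_1X^{l-1}+f_2X^{l-2}+\cdots$ over $\mathbb F_q$, put

$$\Lambda_s(f)=\rho(f(0))\,\gamma(f_1)\,\psi(f_2+sf_1),$$

where missing coefficients are zero. This is a completely multiplicative function, of the kind studied by Hayes [13]. Its sum over each degree $l\ge3$ vanishes, because $f(0)$ then varies freely. Hence its $L$-function is $1+DX+\delta X^2$, where

$$D=\sum_x\rho(x)\gamma(x)\psi(sx),\qquad\delta=g\,\omega,\qquad \omega=\sum_x\gamma(x)\psi(sx).$$

In the double sums $\omega^2$ and $\omega\overline D$, take the sum of the two variables as a new variable. This gives $\omega^2=q\gamma(1)\psi(s)$ and $\omega\overline D=g(\bar\rho)D$. Thus

$$\delta^2=qg^2\gamma(1)\psi(s),\qquad D^2=\delta|D|^2/q.\tag{14}$$

The coefficient of $X^5$ in the logarithm of the $L$-function shows that

$$D_5:=\sum_{y\in F}\rho(e_5(y))\gamma(e_1(y))\psi(e_2(y)+se_1(y))=D^5-5\delta D^3+5\delta^2D .$$

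Since $\gamma(1+\tau)\overline{\gamma(\tau)}=\gamma(1)\psi(\tau)$, orthogonality in $s$ gives

$$\sum_\kappa\rho(\kappa)T(\kappa)=\frac1{q\gamma(1)}\sum_s\psi(s)D_5\overline D .$$

By (14), $D_5\overline D=\delta^2\big(|D|^6/q^2-5|D|^4/q+5|D|^2\big)$. With $Z=|D|^2-q$, we obtain

$$\sum_\kappa\rho(\kappa)T(\kappa)=g^2\sum_s\left(\frac{Z^3}{q^2}-\frac{2Z^2}{q}-2Z+q\right).\tag{15}$$

In $|D|^2$, write two distinct variables as $h(1+u)$ and $hu$. The diagonal terms contribute $q-1$, and $\sum_{u\in\Omega}\rho(1+1/u)=-1$. Hence

$$Z=\sum_{h\in\mathbb F_q}\gamma(h)\psi(sh)\sum_{u\in\Omega}\rho(1+1/u)\psi(h^2u).$$

This gives $\sum_sZ=-q$. In $\sum_sZ^2$ only the terms with $h_1=h_2$ and $u_1+u_2=1$ survive, so $\sum_sZ^2=q^2(q-2)$.

In $\sum_sZ^3$ we must have $h_3=h_1+h_2$. The sum over $h_1,h_2$ is then

$$\sum_{h_1,h_2}\psi\big(h_1h_2+(1+u_1+u_3)h_1^2+(1+u_2+u_3)h_2^2\big)=q\,\psi\big((1+u_1+u_3)(1+u_2+u_3)\big).$$

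By (12) and Lemma 8,

$$\frac1{q^2}\sum_sZ^3=\sum_{\lambda\ne0}\rho(\lambda)V(\lambda)=q^2-5q+\varepsilon q+\varepsilon\sum_{\lambda\in\Omega}\rho(\lambda)G(\lambda).$$

So (15) equals

$$g^2\Big((1+\varepsilon)q+\varepsilon\sum_{\lambda\in\Omega}\rho(\lambda)G(\lambda)\Big).$$

By Lemma 2 (i) and $G(1/\lambda)=G(\lambda)$, the right side of (13) gives the same value. ∎

**Corollary 1:** $\displaystyle\sum_{c\in F\setminus\{0,1\}}t(c)=q^3+\varepsilon(q+1)$.

**Proof:** The values in Proposition 3 sum to zero. By (8), the remaining terms sum to $\sum_\kappa T(\kappa)K(\kappa)$. By (13), (9) and Lemma 2 (i), this is

$$(1+\varepsilon)q(q^2-q-1)-\varepsilon\big((q+1)(q^2-2q-2-\varepsilon q)+2q+1\big)=q^3+\varepsilon(q+1).\qquad ∎$$

## 5 Weight distribution of the binary code $\mathcal C$

**Theorem 1:** Let $a,b\in F^*$ and $c=a^2b/e_5(a)$, and let $E_c$ be the curve (2). Then

$$S(a,b)=\begin{cases}q^2\big(|E_c(\mathbb F_q)|-q-1\big),&c\ne1,\\-\varepsilon q^2(q+1),&c=1.\end{cases}$$

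**Proof:** By orthogonality, $\sum_{c\ne0}S(1,c)=q^5$. Proposition 2 and Corollary 1 therefore give

$$S(1,1)=-\varepsilon q^2(q+1)-(q^5-2)\beta .$$

If the even integer $\beta$ were nonzero, then $|S(1,1)|\ge2(q^5-2)-q^2(q+1)>q^5$, which is impossible. So $\beta=0$, and (1) completes the proof. ∎

**Theorem 2:** The code $\mathcal C$ has dimension $2n$. It has $(q^5-1)M_j$ nonzero codewords of weight $(q^5-q^2j)/2$, where $M_j$ is given as follows.

(i) For $j=-\varepsilon(q+1)$, we have $M_j=1$.

(ii) For $j\equiv-1\pmod4$ with $j^2<4q$,

$$M_{\pm j}=\frac12H(j^2-4q)\,(q^4-q^2+1+qj^2)\ \pm\ \frac12\sum_{\kappa\in\mathbb F_q^*,\ K(\kappa)=j}T(\kappa),$$

where $T(\kappa)$ is the expression (13) in Kloosterman sums over $\mathbb F_q$.

(iii) For odd $m$,

$$M_0=\frac{q^4-q^2+2}{2},\qquad M_{\pm\sqrt{2q}}=\frac{q^2(q^2+1)}4 .$$

(iv) For even $m$ and $\theta=(-2)^{m/2}$,

$$M_0=\frac{q^4-q^2+4}{4},\qquad M_{\pm\theta}=\frac{q^2(q^2\pm1)}3,\qquad M_{2\theta}=\frac{q^2(q^2-1)}{24},\qquad M_{-2\theta}=\frac{q^2(q^2+7)}{24}.$$

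All other $M_j$ are zero.

**Proof:** The weight of $\mathbf c(a,b)$ is $(q^5-S(a,b))/2$. As $(a,b)$ runs through $(F^*)^2$, each $c\in F^*$ occurs $q^5-1$ times.

The element $c=1$ gives (i). By (8), among the elements $c$ corresponding to $Y_\kappa$, exactly $(N(\kappa)\pm T(\kappa))/2$ have $t(c)=\pm K(\kappa)$. Proposition 4 and Lemma 2 (ii) then give (ii).

The even values of $j$ come from Proposition 3 and from the pairs with $ab=0$. For $a\neq0$ we have $S(a,0)=0$, which adds 1 to $M_0$. For odd $m$ and $b\ne0$ we have $S(0,b)=0$, which adds another 1.

For even $m$, we have $S(0,b)=\sum_{x\in F}\psi(bx^3)$. By Lemma 3, this is $q^2\theta$ for two thirds of the $b\in F^*$ and $-2q^2\theta$ for the others. These pairs add $2/3$ to $M_\theta$ and $1/3$ to $M_{-2\theta}$. This proves (iii) and (iv).

No pair $(a,b)\neq(0,0)$ gives weight zero, so the dimension is $2n$. ∎

**Remark 2:** For odd $m$, Theorem 2 also gives the cross-correlation distribution of an m-sequence of period $2^n-1$ and its decimation by $d$. The value $q^2j-1$ occurs $M_j$ times for $j\ne0$, and the value $-1$ occurs $M_0-2$ times.

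**Example:** For $m=2$, the pairs $(K,T)$ are $(3,13)$ once and $(-1,-15)$ twice. This gives

| $j$ | $-5$ | $-4$ | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $M_j$ | 1 | 10 | 132 | 272/3 | 230 | 61 | 260 | 80 | 145 | 46/3 |

For $m=3$ we have $T=9K+8$, and

| $j$ | $-5$ | $-4$ | $-3$ | $-1$ | $0$ | $1$ | $3$ | $4$ | $5$ | $9$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $M_j$ | 2098 | 1040 | 6105 | 6060 | 2017 | 6063 | 6210 | 1040 | 2135 | 1 |

Both tables satisfy $\sum j^3M_j=2q^4$ and $\sum j^4M_j=2q^7$. These identities follow from the APN property, which was not used above, so they are an independent check.

## 6 CCZ class of the Dobbertin function

It is known that a CCZ class is governed by the $n$-dimensional spaces of zeros of the Walsh transform [3, 7]. Theorem 1 allows us to find all of them.

**Proposition 5:** Let $Z\subset F^2$ be an additive subgroup of order $q^5$ such that $S(a,b)=0$ on $Z\setminus\{(0,0)\}$. Then $Z=F\times\{0\}$, or $m$ is odd and $Z=\{0\}\times F$.

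**Proof:** Put $Z'=\{(a^2,b)\mid(a,b)\in Z\}$. By Theorem 1 and Lemma 6, $S(1,c)/q^2$ is odd whenever $e_1(c)\ne0$. Hence the quadratic form $e_1(ub)$ vanishes for all $(u,b)\in Z'$.

Since $Z'$ is a group, the polar form vanishes on $Z'$ too. So the $\mathbb F_q$-span of $Z'$ is totally singular for a nondegenerate form in ten variables, and it has at most $q^5$ elements. Thus $Z'$ is itself an $\mathbb F_q$-subspace of dimension 5.

Suppose that some $(u,b)\in Z'$ has $ub\ne0$, and let $c=ub/e_5(u)^{1/2}$. Multiplying $(u,b)$ by $\lambda\in\mathbb F_q^*$ multiplies $c$ by $\lambda^{-1/2}$, so $t$ vanishes on $\mathbb F_q^*c$. By (7), $A(\mu,e_2(c))=0$ for all $\mu\ne0$. This means that $w^3+e_2(c)w$ permutes $\mathbb F_q$. It has the roots $0$ and $\sqrt{e_2(c)}$, so $e_2(c)=0$. Then $w^3$ permutes $\mathbb F_q$, so $m$ is odd.

The quartic form $e_2(ub)$ therefore vanishes at every point of $Z'$. As $q\ge8$, it is the zero polynomial on $Z'$. Extending scalars to $F$, we obtain a five-dimensional subspace $\widetilde Z\subset F^5\times F^5$ on which the polynomial identities

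$$\sum_iu_ib_i=0,\qquad\sum_{i<j}u_ib_iu_jb_j=0\tag{16}$$

hold.

Choose a maximal set $I$ such that the linear forms $u_i$, $i\in I$, are independent on $\widetilde Z$. These forms, together with the $b_j$ for $j\notin I$, are coordinates on $\widetilde Z$. Indeed, suppose that they all vanish at $v\in\widetilde Z$. Then every $u_i(v)$ is zero, and orthogonality of $v$ to $\widetilde Z$ gives $\sum_{i\in I}b_i(v)u_i=0$ on $\widetilde Z$. Hence $v=0$.

Exchanging $u_j$ with $b_j$ preserves (16) and every product $u_ib_i$. So we may assume that $b_i=\sum_jA_{ij}u_j$, with the $u_j$ independent. The first identity in (16) gives $A_{ii}=0$ and $A_{ij}=A_{ji}$. In the second, the coefficient of $u_i^2u_j^2$ is $A_{ij}^2$. Thus all $A_{ij}$ vanish, and so do all products $u_ib_i$. This contradicts $ub\ne0$.

Therefore $Z$ lies in the union of the subgroups $F\times\{0\}$ and $\{0\}\times F$, and so it equals one of them. The second is excluded for even $m$, since then $S(0,b)\ne0$. ∎

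**Theorem 3:** Let $f:F\to F$ be CCZ-equivalent to $x^d$.

(i) For odd $m$, $f$ is EA-equivalent to $x^d$ or to its compositional inverse.

(ii) For even $m$, $f$ is EA-equivalent to $x^d$ and is not a permutation.

**Proof:** Let $(L_1,L_2)$ be the linear part of an affine permutation that maps the graph of $x^d$ onto the graph of $f$. For $i=1,2$, let $Z_i$ consist of the pairs $(a,b)$ for which there is a $v\in F$ with

$$\mathrm{Tr}_1^n(ax+by)=\mathrm{Tr}_1^n(vL_i(x,y))\quad\text{for all }x,y\in F.$$

Then $|Z_i|=q^5$ and $F^2=Z_1\oplus Z_2$. The map $x\mapsto L_1(x,x^d)$ is a permutation, so Proposition 5 applies to $Z_1$.

If $Z_1=F\times\{0\}$, then $L_1(x,y)=A(x)$ and $L_2(x,y)=A'(x)+A''(y)$, with $A$ and $A''$ bijective. So $f$ is EA-equivalent to $x^d$. Otherwise $m$ is odd and $Z_1=\{0\}\times F$. Exchanging $x$ and $y$ then shows that $f$ is EA-equivalent to the inverse of $x^d$.

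If $f$ is a permutation, then so is $x\mapsto L_2(x,x^d)$, and Proposition 5 applies to $Z_2$ as well. For even $m$ this gives $Z_1=Z_2$, a contradiction. ∎

**Remark 3:** The known APN power functions in even dimension are those of Gold, Kasami and Dobbertin. By Theorem 3 and [12], none of them is CCZ-equivalent to a permutation when $4\mid n$. Our argument does not cover the Kasami functions with $n\equiv2\pmod4$, or the conjecture of [5] for the Kasami, Welch and Niho families.
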